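# Growth rates of permutations sorted with many passes through a stack and reversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouvel and Guibert proved that a reversal between two passes through a stack does not change the number of sorted permutations. Steingrímsson conjectured that, for any number $t$ of passes, reversing before each pass never decreases this number. We disprove the conjecture for all large $t$: the exponential growth rate is asymptotically $t^2/e$ without reversals and $t^2/(2e)$ with them. We also find the asymptotic growth rate for every periodic placement of reversals, and characterize the placements that leave it asymptotically unchanged. The proofs rest on one rewriting system that describes all these operators.

**Résumé.** Nous déterminons asymptotiquement le taux de croissance des permutations triées par $t$ passages dans une pile, pour toute disposition périodique d'opérations miroir entre les passages. Ceci réfute une conjecture de Steingrímsson. Nous caractérisons aussi les dispositions qui laissent ce taux asymptotiquement inchangé.

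## 1 Introduction

### 1.1 Sorting operators and growth rates

We view permutations as words. The stack sorting operator $\mathbf S$ fixes the empty word and satisfies $\mathbf S(LnR)=\mathbf S(L)\mathbf S(R)n$, where $n$ is the largest letter. We write $\mathbf r$ for reversal and $\mathbf T=\mathbf S\circ\mathbf r$. An *operator with $t$ passes* is a composition
$$\mathbf A=\mathbf S\circ\alpha_{t-1}\circ\mathbf S\circ\cdots\circ\alpha_1\circ\mathbf S,\qquad \alpha_i\in\{\mathrm{id},\mathbf r\}.$$
Let $c_n(\mathbf A)$ be the number of permutations of size $n$ that $\mathbf A$ sends to $12\ldots n$. A reversal before the first pass does not affect this number, so we also regard $\mathbf T^t$ as an operator with $t$ passes.

Let $\underline\gamma(\mathbf A)$ and $\overline\gamma(\mathbf A)$ be the lower and upper limits of $c_n(\mathbf A)^{1/n}$. Our theorems concern sequences of operators with $t\to\infty$, and $\gamma(\mathbf A)\sim f$ means that both limits are asymptotic to $f$.

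The *direction word* $\delta_0\ldots\delta_{t-1}$ of $\mathbf A$ has $\delta_s={\to}$ if an even number of $\alpha_1,\ldots,\alpha_s$ equal $\mathbf r$, and $\delta_s={\leftarrow}$ otherwise. A *change* in such a word is a pair of adjacent distinct letters. The word is constant for $\mathbf S^t$ and alternating for $\mathbf T^t$.

### 1.2 From two passes to many

Bouvel and Guibert (2012) proved that $c_n(\mathbf S\circ\mathbf S)=c_n(\mathbf S\circ\mathbf r\circ\mathbf S)$. Albert and Bouvel (2014) extended this to $c_n(\mathbf S\circ\mathbf B)=c_n(\mathbf S\circ\mathbf r\circ\mathbf B)$ for every composition $\mathbf B$ of $\mathbf S$ and $\mathbf r$. This settles the effect of a reversal before the last pass. For reversals before all passes, the following extension was proposed.

**Conjecture 1.1** (Steingrímsson; see Dukes, 2014). *For all $t\le n$, we have $c_n(\mathbf S^t)\le c_n(\mathbf T^t)$, strictly if $2<t<n-1$.*

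Dukes proved it for $t\le2$ and $t\ge n-3$, the case $t=2$ being the theorem of Bouvel and Guibert.

For $\mathbf S^t$, Defant (2020) gives the bounds $(\sqrt t+1)^2$ and $(t+1)^2$ on the growth rate. Zhang (2026, Corollary 4.11) counts the permutations that end with their least entry by means of tableaux. Applied to rectangular tableaux, his formula already yields $\underline\gamma(\mathbf S^t)\ge(1-o(1))t^2/e$, so we claim no novelty for that inequality. The rows in Section 3 play the role of the rows of his tableaux.

### 1.3 Permutations sorted by the composition of many operators

**Theorem 1.2.** *As $t\to\infty$,*
$$\gamma(\mathbf S^t)\sim\frac{t^2}{e}\qquad\text{and}\qquad\gamma(\mathbf T^t)\sim\frac{t^2}{2e}.$$
*These are the two extremes: every operator with $t$ passes satisfies*
$$(1-o(1))\frac{t^2}{2e}\le\underline\gamma(\mathbf A)\le\overline\gamma(\mathbf A)\le(1+o(1))\frac{t^2}{e}.$$
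*In particular, for every sufficiently large $t$ and all $n\ge n_0(t)$, we have $c_n(\mathbf S^t)\ge1.9^n\,c_n(\mathbf T^t)$. Thus Conjecture 1.1 is false.*

This follows from a more precise result. Divide the direction word into consecutive *windows*. If the $i$-th window has $a_i$ letters $\to$ and $b_i$ letters $\leftarrow$, put
$$d_i=\sqrt{a_i^2+b_i^2},\qquad\Lambda=\sum_i d_i,\qquad a=\sum_i a_i,\qquad b=\sum_i b_i.$$
Note that $t/\sqrt2\le\sqrt{a^2+b^2}\le\Lambda\le t$.

**Theorem 1.3.** *If the longest window has length $o(\log t)$, then*
$$(1-o(1))\frac{a^2+b^2}{e}\le\underline\gamma(\mathbf A)\le\overline\gamma(\mathbf A)\le(1+o(1))\frac{\Lambda^2}{e}.$$
*In particular, $\gamma(\mathbf A)\sim(a^2+b^2)/e$ whenever the direction word is periodic with period $o(\log t)$.*

We also determine exactly how far the equivalence of Bouvel and Guibert extends at this level of precision.

**Theorem 1.4.** *We have $\gamma(\mathbf A)\sim\gamma(\mathbf S^t)$ if and only if one can delete $o(t)$ letters from the direction word of $\mathbf A$ and leave a word with $o(t/\log t)$ changes.*

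For example, suppose that a reversal is performed after every $p$ passes. The growth rate is asymptotically unchanged exactly when $p/\log t\to\infty$, and it is asymptotically halved when $p=o(\log t)$.

Section 2 gives the rewriting system. The lower bounds are proved in Section 3 and the upper bounds in Section 4.

## 2 A rewriting system for any number of passes

### 2.1 The generating tree

We build a permutation by inserting its entries in decreasing order of value. This is the insertion rule *Smallest* of Bouvel and Guibert. The *sites* of a permutation of size $m$ are its $m+1$ gaps, numbered $0,\ldots,m$. Each entry carries a *label* in $\{0,\ldots,t\}$, which evolves as follows.

> **Rewriting system $\mathcal R_{\mathbf A}$.** The new entry receives label $0$. Simultaneously, for each $0\le s<t$, look from the new entry in direction $\delta_s$ for the nearest entry with label at least $s$. If it exists and its label is exactly $s$, *promote* it to $s+1$.

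For the direction word $\to\leftarrow\to$, the permutations $1$, $12$, $231$, $1342$ have labels $0$, $01$, $020$, $0130$.

**Theorem 2.1.** *Let $\pi'$ be obtained by inserting a smallest entry in site $g$ of $\pi$. If $\delta_{t-1}={\to}$, then $\mathbf A$ sorts $\pi'$ if and only if it sorts $\pi$ and no entry of $\pi$ with label $t$ lies to the left of $g$. If $\delta_{t-1}={\leftarrow}$, the same holds with "right" in place of "left".*

*Proof.* Put $\mathbf S^{\to}=\mathbf S$ and $\mathbf S^{\leftarrow}=\mathbf r\circ\mathbf S\circ\mathbf r$, so that $\mathbf S^{\leftarrow}(LnR)=n\,\mathbf S^{\leftarrow}(L)\mathbf S^{\leftarrow}(R)$. In this proof, the passes are $\mathbf S^{\delta_0},\ldots,\mathbf S^{\delta_{t-1}}$. A permutation is sorted by $\mathbf A$ exactly when these passes make it increasing (if $\delta_{t-1}={\to}$) or decreasing (if $\delta_{t-1}={\leftarrow}$).

The following facts and their mirror images follow by induction on the decomposition $w=LnR$.

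1. Deleting the smallest or the second smallest letter commutes with $\mathbf S$.
2. If the two smallest letters are adjacent in $w$, they appear in increasing order in $\mathbf S(w)$. Otherwise they keep their relative order.
3. If the letters before the smallest letter of $w$ form a decreasing word, the same is true in $\mathbf S^{\leftarrow}(w)$, and $\mathbf S(w)$ begins with its smallest letter.

Insert a smallest entry in site $h$ of $\pi$, and let $F_s(h)$ be the number of entries to its left after $s$ passes. We claim that $F_s$ is nondecreasing, and that $F_s(i-1)<F_s(i)$ exactly when the $i$-th entry has label at least $s$. This is clear for $s=0$ and for the empty permutation.

Assume the claim for $\pi$, and let $x$ be the new entry of $\pi'$. Insert $y<x$ in a site $h$ of $\pi'$, and let $\bar h$ be the corresponding site of $\pi$. By Fact 1, after $s$ passes $x$ and $y$ have respectively $F_s(g)$ and $F_s(\bar h)$ entries of $\pi$ to their left.

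Suppose $\delta_s={\to}$. By Fact 2, $y$ precedes $x$ after the next pass exactly when $F_s(\bar h)\le F_s(g)$. The function associated with $\pi'$ is therefore
$$F'_{s+1}(h)=F_{s+1}(\bar h)+\mathbf 1\big[F_s(\bar h)>F_s(g)\big].$$
The indicator is nondecreasing. Its only possible jump is at the first entry to the right of $x$ with label at least $s$, and it does jump there. This is the rule $\mathcal R_{\mathbf A}$. The case $\delta_s={\leftarrow}$ is symmetric, and the claim follows.

Now let $\delta_{t-1}={\to}$. By Fact 1, $\pi'$ is sorted exactly when $\pi$ is sorted and $F_t(g)=0$. Fact 3 gives $F_t(0)=0$, so the claim finishes the proof. The other case is symmetric. ∎

Two consequences will be used repeatedly. A permutation with no label $t$ is sorted. Also, $c_n(\mathbf A)$ is nondecreasing in $n$, since insertion in one of the two extreme sites is always allowed.

### 2.2 Exact equality with $\mathbf S^t$

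The following is the exact counterpart of Theorem 1.4.

**Proposition 2.2.** *For $t\ge2$, the only operators with the same enumeration sequence as $\mathbf S^t$ are $\mathbf S^t$ and $\mathbf S\circ\mathbf r\circ\mathbf S^{t-1}$.*

*Proof.* In a permutation of size $m$, labels are at most $m-1$, and only the largest entry can attain this bound. Hence an operator with $t$ passes sorts all permutations of size at most $t+1$.

A permutation of size $t+2$ is unsorted exactly when its largest entry is promoted by each of the next $t$ insertions, and the last two insertions lie on opposite sides of it. This prescribes on which side of the largest entry each other entry lies. There are thus $(u+1)!\,(t-u)!$ unsorted permutations, where $u$ counts the letters $\leftarrow$ in $\delta_0\ldots\delta_{t-2}$.

So the sequence determines $t$. Since $u\le t-2$, the count equals $t!$ only if $u=0$. The converse is the theorem of Albert and Bouvel. ∎

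## 3 Permutations sorted by $\mathbf A$: lower bounds

### 3.1 A two-sided construction

**Proposition 3.1.** *We have $\underline\gamma(\mathbf A)\ge(1-o(1))(a^2+b^2)/e$.*

*Proof.* We maintain a central site. To its left the permutation has the form $R_1p_1R_2p_2\ldots R_qp_q$, where the *post* $p_i$ is an entry and its *row* $R_i$ is a possibly empty word. To its right we use the mirror image of this structure.

On the left, call a label $s$ *stable* if $\delta_s={\to}$ and *transient* otherwise. On the right, exchange these terms. We describe the left side only. Let $u_1<\cdots<u_a$ be its stable labels, and put $u_0=-1$. If $a\le1$, this side stays empty. Otherwise we allow the following moves.

- Move $0$ inserts a new innermost post, with an empty row, in the central site.
- For $1\le m<a$, move $m$ inserts an entry anywhere in the row of the outermost post with label $u_m$.

We claim that two properties persist on each side.

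1. The labels of the posts weakly decrease towards the center, and no two posts share a transient label.
2. If a row has $m$ entries, then $m<a$, these entries have labels less than $m$, and the label of its post lies in $(u_m,u_{m+1}]$.

These properties imply that the entries of a row have smaller labels than the posts bounding it. They are therefore unaffected by insertions outside the row, and do not affect which posts are promoted.

It follows that move $0$ promotes precisely the posts with transient labels, on both sides. Among posts, move $m\ge1$ promotes precisely its own post and those, on both sides, with transient labels greater than $u_m$. Each promoted post is the outermost one with its label. Whenever a post acquires a transient label, the previous holder of that label on its side is promoted too. Both properties therefore persist, and no label reaches $t$.

Move $m\ge1$ offers $m$ sites. It is available whenever move $m-1$ has been made at least $t$ more times than move $m$. Indeed, at least $t$ rows then have $m-1$ entries, and fewer than $t$ of their posts have transient labels.

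Put $a'=\max(a-1,0)$, $b'=\max(b-1,0)$ and $E=a'^2+b'^2$. Fix $h$. Begin with a fixed sequence of moves, taken in increasing order of $m$, after which each of these differences is at least $t+ht$. Then repeat the following round.

- Make move $0$ exactly $ha'$ times on the left, then $hb'$ times on the right.
- In any order, make each left move $1,\ldots,a'$ exactly $ha'$ times and each right move $1,\ldots,b'$ exactly $hb'$ times.

All these moves are available. Different moves of the second stage use disjoint sets of sites, so different choices give different permutations. A round adds at most $h(E+t)$ entries. As $h\to\infty$, its number of outcomes is
$$\frac{(hE)!}{(ha')!^{a'}(hb')!^{b'}}\;a'!^{\,ha'}\,b'!^{\,hb'}\ \ge\ (E/e)^{hE}e^{-o(h)}.$$
For large $t$, this gives $\underline\gamma(\mathbf A)\ge(E/e)^{E/(E+t)}$. The result follows since $E=a^2+b^2-O(t)$ and $a^2+b^2\ge t^2/2$. ∎

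### 3.2 Direction words with few changes

**Proposition 3.2.** *If the direction word has a subsequence of length $\ell\ge1$ with $\rho$ changes, then*
$$\underline\gamma(\mathbf A)\ge\frac{\ell^2}{e}\,(et)^{-(\rho+2)/\ell}.$$

*Proof.* Add the index $0$ to the subsequence, which creates at most one change. Then add intermediate indices as long as this creates no further change. The asserted bound increases with $\ell$, so we may work with the resulting indices $0=s_1<\cdots<s_\ell$. Each consecutive pair $s=s_i$, $s'=s_{i+1}$ is of one of two kinds:

- (a) $\delta_s\ne\delta_{s'}$ and $s'=s+1$;
- (b) $\delta_s=\delta_{s'}$, and all letters strictly between them have the opposite direction.

At most $\rho+1$ pairs are of kind (a).

Keep $t$ fixed and let $k\to\infty$. We construct sets $\mathcal F_i(k)$ of at least $v_i^ke^{-o(k)}$ permutations with a common size $ik+o(k)$. In each of these permutations:

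- no label exceeds $s_i$;
- at least $k$ entries have label $s_i$;
- any two entries with label $s_i$ are separated by at least $i-1$ entries.

The decreasing permutation of size $k$ gives $\mathcal F_1(k)$, with $v_1=1$.

For the induction, assume by symmetry that $\delta_s={\to}$. A *row* is now the factor between two consecutive entries with label $s$. It has at least $i$ sites and is unaffected by insertions outside it. To *visit* a row is to insert one entry in it. This promotes the entry bounding it on the right to $s+1$.

*Kind (a).* Take a member of $\mathcal F_i(k+1)$ and visit its first $k$ rows from right to left. Since $\delta_{s+1}={\leftarrow}$, no entry with label $s+1$ is promoted again. This gives $\mathcal F_{i+1}(k)$ with $v_{i+1}=iv_i$.

*Kind (b).* Let $q=\lceil\sqrt{k+t}\rceil$. Build $q$ blocks successively, each to the right of all earlier entries, using for each block the insertion sequence of a member of $\mathcal F_i(q+1)$. Once a block is complete, visit its first $q$ rows from left to right. Interleave these visits arbitrarily with the construction of the next block.

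A visit is separated from the block under construction by an entry with label $s$. The labels in that block therefore evolve as they would in isolation. Hence the only promotions from $s$ to $s+1$ are the $q^2$ caused by visits.

After an entry receives such a promotion, every later insertion lies to its right. Each of these insertions raises its label by one until it reaches $s'$, because the intervening entries have smaller labels. It then keeps label $s'$. Thus at least $q^2-t\ge k$ entries end with label $s'$, and any two of them are separated by a visited row.

Each of the $q-1$ interleavings can be chosen in $\binom{(i+1)q+o(q)}{q}$ ways, and different choices give different insertion sequences. We obtain $\mathcal F_{i+1}(k)$ with
$$v_{i+1}=iv_i\,\frac{(i+1)^{i+1}}{i^i}.$$

The last fraction is at most $et$, and its product over $1\le i<\ell$ is $\ell^\ell$. Consequently
$$v_\ell\ge(\ell-1)!\,\ell^\ell(et)^{-\rho-1}\ge(\ell^2/e)^\ell(et)^{-\rho-2}.$$
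All members of $\mathcal F_\ell(k)$ are sorted, since $s_\ell<t$. Hence $\underline\gamma(\mathbf A)\ge v_\ell^{1/\ell}$. ∎

## 4 Permutations sorted by $\mathbf A$: upper bounds

We encode a sorted permutation one entry at a time. Certain insertions, called regular, resemble the insertions in rows of Section 3. The others will turn out to offer only about $t^{3/2}$ choices each on average.

### 4.1 Intervals, cuts and pieces

Let $t$ be large, $M=\lceil t^{3/2}\rceil$ and $n\ge t^2$. Given a sorted permutation of size $n$, reveal its positions in decreasing order of their values, and label them according to $\mathcal R_{\mathbf A}$. *Step $x$* is the revelation of position $x$. Give the points $0$ and $n+1$ the label $\infty$.

For $0\le s\le t$, an *$s$-interval* is an open interval $(p,q)$ between consecutive points with labels at least $s$. It is *long* if its length $q-p$ exceeds $M$, and *short* otherwise. Let $I_s(x)$ be the $s$-interval containing $x$ just before step $x$, so that $I_0(x)\subseteq\cdots\subseteq I_t(x)$. Section 2 translates as follows.

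- Step $x$ cuts $I_0(x)$ at $x$. For each $s<t$, it cuts $I_{s+1}(x)$ at the end of $I_s(x)$ in direction $\delta_s$. No other interval changes. We allow trivial cuts, in which one part is empty; that part counts as short.
- $I_t(x)$ is the *active* $t$-interval, namely the first one if $\delta_{t-1}={\to}$ and the last one otherwise.

A *piece of level $s$* is a nonempty short part produced by cutting a long $s$-interval. Its *side* is left or right, according to which part it is. Pieces of the same level are disjoint, and every short $s$-interval lies in a piece of level $s$.

A cut of a long interval is *major* if both parts are long, and *terminal* if both are short. At each level there are at most $n/M$ cuts of each kind. Indeed, the points of major cuts are more than $M$ apart, and the intervals undergoing terminal cuts are disjoint.

The *level* $\lambda(x)$ of a step is the largest $s$ for which $I_s(x)$ is short, or $-1$ if there is none. We distinguish three kinds of steps.

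- A step is *exceptional* if it makes a major or terminal cut, or has level $t$.
- A nonexceptional step $x$ of level $s$ cuts $I_{s+1}(x)$ into a long part and a short part. It is *regular* if $s\ge0$ and the short part contains $I_s(x)$. We then call this piece $P(x)$. It is a left piece exactly when $\delta_s={\to}$.
- All other steps are *irregular*.

The active interval only shrinks, so at most $M$ steps have level $t$. Hence there are $O(n/\sqrt t)$ exceptional steps. Let $N$ be the number of steps that are not regular.

For a piece $P$ of level $s+1$, let $j(P)$ be the number of $s$-intervals it contains just before its creation. Link pieces of consecutive levels when they are the same interval and have the same side. This partitions the pieces into *chains*.

**Lemma 4.1.** *Summing over pieces of positive level, $\sum_P(j(P)-1)\le2N$. Moreover, there are at most $7N+tn/M$ chains.*

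*Proof.* Call an $s$-interval *used* if it is counted by $j(P)$ for a piece $P$ of level $s+1$. Used $s$-intervals are disjoint and short. Call a nontrivial cut of a short $s$-interval *early* if that interval strictly contains a used one.

Suppose step $y$ makes an early cut, and let $P$ be the piece counting a used interval inside $I_s(y)$. Then $y$ precedes the creation of $P$, so $I_{s+1}(y)$ is long and $\lambda(y)=s$. The step is not regular, since otherwise $P(y)$ and $P$ would be distinct overlapping pieces of one level. Thus there are at most $N_s$ early cuts at level $s$, where $N_s$ counts the nonregular steps of level $s$.

Let $m_s$ be the number of pieces of level $s$. The successive nontrivial cuts of such a piece form a binary tree, so its number of used intervals is at most one more than its number of early cuts. Hence
$$\sum_{P\text{ of level }s+1}(j(P)-1)\le m_s-m_{s+1}+N_s.$$
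Summing over $s$ and using $m_0\le2N_{-1}$ proves the first assertion.

We now count the pieces that begin a chain. At most $2N$ have level $0$, and at most $2N$ have $j(P)\ge2$. If $P$ has level $s+1$ and $j(P)=1$ but is not a piece of level $s$, then it is a part of an early cut. This accounts for at most $2N$ more.

It remains to count the changes of side. By symmetry, suppose step $y$ produces $(p,q)$ as the left part of a long $s$-interval $(p,q')$, and a later step $x$ produces $(p,q)$ as a right piece of level $s+1$. Then $x$ promotes $p$ from $s$ to $s+1$. If $\delta_s={\leftarrow}$, the label of $p$ would already have exceeded $s$ after step $y$. So $\delta_s={\to}$, and $p$ is the right end of $I_s(x)$. There are two cases.

- If $I_s(x)$ is short, then $x$ has level $s$. It is not regular, since it creates a piece of level $s+1$ that does not contain $I_s(x)$.
- If $I_s(x)$ is long, the cut made at $p$ at level $s$ was major, since its parts contained $I_s(x)$ and $(p,q')$.

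Each nonregular step and each major cut is charged at most once. There are therefore at most $N+tn/M$ changes of side. ∎

### 4.2 Recording the nonregular steps

The cutting rule has the following consequence.

> $(*)$ If $I_s(x)$ is long and the cut of $I_{s+1}(x)$ is not major, then $I_s(x)$ is the long $s$-interval of $I_{s+1}(x)$ lying farthest in direction $\delta_s$.

Before each step, let $K_t$ be the active interval. As long as $K_{s+1}$ contains a long $s$-interval, let $K_s$ be the farthest one in direction $\delta_s$. This defines a *spine* $K_t,\ldots,K_z$, which depends only on the earlier steps. By $(*)$, a nonexceptional step satisfies $I_s(x)=K_s$ for all $s>\lambda(x)$.

**Lemma 4.2.** *Let $N=\beta n$. The sorted permutations with $N$ nonregular steps can be assigned records from a set of size at most*
$$\exp\!\big(O(n\log t/\sqrt t)\big)\,\big(12e^4M/\beta^4\big)^{N},$$
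*where the last factor is $1$ if $N=0$, with the following property. The record and the earlier steps determine the kind of the next step $x$. They determine $x$ if it is not regular. If it is regular, they determine $I_{\lambda(x)}(x)$ once $\lambda(x)$ is given.*

*Proof.* The record has five parts.

*Kinds.* Record the kind of each step. There are at most $\binom nN2^N$ possibilities.

*Major cuts.* At each level, record the set of times and the set of points of the major cuts. Record also the binary tree on these points whose root is the earliest one, with subtrees defined recursively from the points to its left and right. When a known interval undergoes a major cut, the cut point is the highest node of this tree in that interval. There are at most $(4e^2M^2)^{(t+1)n/M}=\exp(O(n\log t/\sqrt t))$ possibilities.

*Exceptional steps.* Record the level $s$ of each exceptional step $x$. If $s=t$, then $x$ lies in the active interval, which is short. Otherwise $(*)$ and the major cuts determine $I_t(x),\ldots,I_{s+1}(x)$ successively. If the cut of $I_{s+1}(x)$ is major, $x$ lies within distance $M$ of its known point. If not, $x$ lies within distance $2M$ of an end of $I_{s+1}(x)$. In every case, record which of at most $4M$ positions is $x$. Altogether there are again $\exp(O(n\log t/\sqrt t))$ possibilities.

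*Irregular steps.* For $z\le u<t$, let $B_u$ be the part of $K_{u+1}$ beyond $K_u$ in direction $\delta_u$. List the positions of $B_{t-1},\ldots,B_z$, reading each $B_u$ towards $K_u$. Append the at most $4M$ positions of $K_z$ within distance $2M$ of its ends.

Let $x$ be irregular of level $s$, so that $z\le s+1$. It lies within distance $2M$ of an end of $K_{s+1}$, and for $s\ge0$ this is the end in direction $\delta_s$. If $z=s+1$, then $x$ is among the appended positions. If $z\le s$, the part of $K_{s+1}$ beyond $I_s(x)$ is short and cannot contain $K_s$, so $x$ is among the first $2M$ positions of $B_s$.

For $u>s$, every nonempty $B_u$ is a piece created by step $x$. So the rank of $x$ in the list is at most $4M$ plus the total length of the pieces of positive level that it creates. Since pieces of one level are disjoint, the ranks sum to at most $4Mn+t(n+1)\le6Mn$. Record them, with at most $\binom{6Mn}{N}$ possibilities.

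*Regular steps.* Record the numbers $j(P(x))$. By Lemma 4.1 there are at most $\binom{n+N}{2N}\le\binom{2n}{2N}$ possibilities. If $\lambda(x)=s$, then $I_s(x)$ is the $j(P(x))$-th $s$-interval met when traversing $K_{s+1}$ in direction $\delta_s$.

Multiplying these bounds and using $\binom mi\le(em/i)^i$ proves the lemma. ∎

### 4.3 Counting the regular steps

**Proposition 4.3.** *For every $\varepsilon\in(0,1]$ there is $C\ge e$ such that the following holds for all sufficiently large $t$ and all $n\ge t^2$. Suppose the windows have length at most $k\le\sqrt t$. Then the number of sorted permutations of size $n$ with $\beta n$ nonregular steps is at most*
$$\left((1+2\varepsilon)\,\frac{\Lambda^2}{e}\;t^{-\beta/2}\,(C/\theta)^{5\theta}\right)^{n},\qquad\theta=\min\{1,\ 14k(\beta+t^{-1/2})\}.$$

*Proof.* For $s$ in window $i$, put $\omega_s=a_i/d_i$ if $\delta_s={\to}$ and $\omega_s=b_i/d_i$ otherwise. Then $\sum_s\omega_s=\Lambda$. The sum of $1/\omega_s$ over the indices of one direction in window $i$ is at most $d_i$.

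A regular step $x$ *sees* the positions of $I_{\lambda(x)}(x)$ that are unrevealed just before it, including $x$. Let $\nu(x)$ be their number, and write $\omega(x)=\omega_{\lambda(x)}$.

Fix a record and run the following random procedure. At a nonregular step, follow the record. At a regular step, choose the level $s$ with probability $\omega_s/\Lambda$, and then a uniformly random unrevealed position in the interval given by Lemma 4.2. Stop if an instruction cannot be carried out. A permutation with this record is produced with probability $1/\Pi$, where
$$\Pi=\prod_{x\text{ regular}}\frac{\Lambda\,\nu(x)}{\omega(x)}.$$
These probabilities sum to at most $1$. So the number of permutations with a given record is at most the largest value of $\Pi$, which we now bound.

Let $i(x)$ be the window containing $\lambda(x)$. Call a regular step $x$ *steady* if the chain of $P(x)$ has a piece of level $u+1$ for every $u$ in window $i(x)$. A chain accounts for at most $2k$ unsteady regular steps. By Lemma 4.1, their number $Z=\zeta n$ satisfies $\zeta\le\theta$.

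The regular steps of one level see disjoint sets. Hence $\sum\nu(x)/\omega(x)\le n\sum_s1/\omega_s\le2\Lambda n$, and the inequality of arithmetic and geometric means gives
$$\prod_{x\text{ regular, unsteady}}\frac{\nu(x)}{\omega(x)}\le(2\Lambda/\zeta)^Z.\tag{1}$$

For steady steps, fix a position $y$ and a window $i$. All steady steps of window $i$ that see $y$ belong to one chain, because pieces of one level are disjoint. A chain has a fixed side, so these steps have distinct levels of the same direction. Therefore
$$\sum_{\substack{x\text{ steady},\ i(x)=i\\x\text{ sees }y}}\frac1{\omega(x)}\le d_i.\tag{2}$$
Also, if $x$ sees $y$ then $\lambda(y)\ge\lambda(x)$, since intervals only shrink.

Put $\mu_i=\varepsilon\Lambda+\sum_{h\ge i}d_h$, so that $\mu_1=(1+\varepsilon)\Lambda$ and $d_i/\mu_i\le\log(\mu_i/\mu_{i+1})$. The inequality $\log u\le u-1$ gives
$$\sum_{x\text{ steady}}\log\frac{\nu(x)}{\omega(x)}
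\le\sum_{x\text{ steady}}\big(\log\mu_{i(x)}-1\big)
+\sum_{y=1}^n\ \sum_{\substack{x\text{ steady}\\x\text{ sees }y}}\frac1{\omega(x)\mu_{i(x)}}.$$
If step $y$ is steady, then by (2) its inner sum is at most
$$\sum_{i\le i(y)}\frac{d_i}{\mu_i}\le\log\frac{\mu_1}{\mu_{i(y)}}+\frac{k}{\varepsilon\Lambda}.$$
For each of the other $N+Z$ positions, the inner sum is at most $\sum_i d_i/\mu_i\le\log(1+1/\varepsilon)$. The terms $\log\mu_{i(y)}$ cancel. Together with (1), this yields
$$\Pi\le G^{\,n-N}\,(1+1/\varepsilon)^N\left(\frac{2e(1+1/\varepsilon)}{\zeta}\right)^{Z},
\qquad G=(1+\varepsilon)\,e^{k/(\varepsilon\Lambda)}\,\frac{\Lambda^2}{e}.$$

Multiply by the number of records, and use $G\ge t^2/(2e)$ and $M\le2t^{3/2}$. For a suitable $C=C(\varepsilon)\ge e$, the $n$-th root of the total is at most
$$e^{O(\log t/\sqrt t)}\;G\;t^{-\beta/2}\,(C/\beta)^{4\beta}\max_{\zeta\le\theta}(C/\zeta)^{\zeta}.$$
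The function $(C/u)^u$, with value $1$ at $0$, is continuous and increasing on $[0,1]$. Since $\beta\le\theta$ and $k/\Lambda\to0$, the proposition follows. ∎

### 4.4 Proofs of the theorems

*Proof of Theorem 1.3.* The lower bound is Proposition 3.1. For the upper bound, fix $\varepsilon$ and apply Proposition 4.3 with $k=o(\log t)$. If $\beta\ge10\log C/\log t$, then $t^{-\beta/2}(C/\theta)^{5\theta}\le1$. Otherwise $\theta=o(1)$, and this product is at most $1+o(1)$. Summing over the $n+1$ values of $N$ gives $\overline\gamma(\mathbf A)\le(1+2\varepsilon+o(1))\Lambda^2/e$, and $\varepsilon$ is arbitrary.

For a word with period $p=o(\log t)$, take windows of length $p$, the last one possibly shorter. Then $\Lambda\le\sqrt{a^2+b^2}+p$, so the two bounds agree asymptotically. ∎

*Proof of Theorem 1.2.* The direction words of $\mathbf S^t$ and $\mathbf T^t$ are periodic, with $(a,b)=(t,0)$ and $(\lceil t/2\rceil,\lfloor t/2\rfloor)$ respectively. The bounds for a general operator follow from Theorem 1.3 with windows of length $1$. ∎

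*Proof of Theorem 1.4.* If the condition holds, apply Proposition 3.2 with $\ell\sim t$ and $\rho=o(t/\log t)$, together with the upper bound of Theorem 1.2.

Conversely, suppose $\gamma(\mathbf A)\sim t^2/e$. Fix $D>0$, and let $\Lambda_D$ correspond to windows of length $\lceil D\log t\rceil$, the last one possibly shorter. Fix $\varepsilon$ and its constant $C$. Choose $\eta>0$ so that $(C/\theta)^{5\theta}\le1+\varepsilon$ for $\theta\le15D\eta$. By Proposition 4.3, for large $t$ the sorted permutations with $\beta\le\eta/\log t$ have growth rate at most $(1+2\varepsilon)(1+\varepsilon)\Lambda_D^2/e$.

The parameter $\beta$ does not depend on the windows. To the remaining permutations we may therefore apply Proposition 4.3 with windows of length $1$, and with $\varepsilon'$ so small that $(1+2\varepsilon')e^{-\eta/2}<1$. If $\eta/\log t<\beta\le(\log t)^{-1/2}$, then $\theta=o(1)$ and $t^{-\beta/2}\le e^{-\eta/2}$. For larger $\beta$, we have $t^{-\beta/2}=o(1)$. These permutations thus have growth rate at most $ct^2/e$ for some constant $c<1$.

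It follows that $(1+2\varepsilon)(1+\varepsilon)\Lambda_D^2\ge(1-o(1))t^2$. As $\varepsilon$ is arbitrary, $\Lambda_D\sim t$. Since $a_i+b_i-d_i\ge\frac12\min(a_i,b_i)$, deleting the minority letters from each window removes $o(t)$ letters. At most $t/(D\log t)$ changes remain. This holds for every fixed $D$, so letting $D$ tend to infinity sufficiently slowly finishes the proof. ∎

Our estimates do not locate the least $t$ for which Conjecture 1.1 fails. Outside the cases covered by Theorems 1.3 and 1.4, they bound the leading constant of the growth rate without determining it. We have not treated the other symmetries in $D_8$, which do not preserve the order in which the entries are inserted.
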